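# A Hitting-Set View on Agent Bribery for Group Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** In group identification, agents judge one another, and a rule selects a socially qualified subgroup from these judgments. Boehmer, Bredereck, Knop, and Luo showed how to find a cheapest bribery that puts some specified agents into this subgroup and keeps others out. Their running times for $n$ agents are $O(n^3)$ under the liberal-start-respecting rule and $O(n^4)$ under the consensus-start-respecting rule. We give one short proof for both rules, with the same bounds. All bribed agents can be given the same opinion, and it then only matters whether they hit certain walks and one further set. The same viewpoint gives a short proof, with a better running time, of their fixed-parameter tractability theorem for priced bribery under the consent rule.

## 1 Introduction

Pia, Xaver, and Max have to decide who among them is an expert. All three vouch for Pia and Xaver, and Xaver also vouches for Max. Their rule is that anyone with unanimous support is an expert, and so is anyone for whom an expert vouches. Thus, all three are experts. An outsider who wants Pia in and Max out could persuade Xaver to drop Max. If Xaver is stubborn, however, it is cheaper to persuade Pia to drop Xaver.

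The outsider faces two questions: whom to bribe, and what the bribed agents should say. These seem intertwined, because the support that one agent needs may be passed on to an unwanted agent. We show that the second question has a uniform answer, after which the first is easy.

### 1.1 Our Contributions

Boehmer et al. [1] prove a range of results. We take as their main theorem the first one [1, Theorem 1], which solves their most general agent bribery problem for the liberal-start-respecting rule (LSR) and the consensus-start-respecting rule (CSR). We prove it in full as Theorem 1. In Theorem 2, we also reprove their most involved result on the consent rule [1, Theorem 7].

| Priced agent bribery | Bound in [1] | Bound proved here |
|---|---|---|
| LSR, constructive+destructive | $O(n^3)$ | $O(n^3)$ |
| CSR, constructive+destructive | $O(n^4)$ | $O(n^4)$ |
| Consent rule, constructive, constant $s$ | $O((\ell+t)^\ell n^{s+4})$ | $O((t+1)^\ell n^{s+2})$ |

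The original proof of Theorem 1 begins with an exchange argument about initially qualified agents. It then builds a bribery in several stages, separately for each rule, and argues about the profiles between the stages. Our proof needs neither the exchange argument nor intermediate profiles. One lemma describes, in terms of the input graph, exactly which sets of agents can be bribed successfully. One inequality then gives optimality for both rules. This also settles a case that the original CSR procedure misses (Remark 1).

The original proof of Theorem 2 treats unit and general prices separately and distinguishes cases according to $\ell$, $n$, and the number of qualifications that an agent lacks. We use a single branching rule instead.

### 1.2 Related Work

The iterative rules go back to Kasher [8] and Kasher and Rubinstein [9], and the consent rule to Samet and Schmeidler [11]. Yang and Dimitrov [12] studied control problems for these rules. Erdélyi, Reger, and Yang [4] solved unpriced constructive bribery and unpriced destructive bribery for the iterative rules. Minimum separators already appear in their work. For related attacks and further rules, see Junker [6, 7] and Erdélyi and Yang [5].

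The closest work is [1], and we know of no different proof of Theorem 1. We keep three of its ideas: computing a minimum separator, trying each candidate for a unanimously qualified agent, and possibly adding one cheapest agent. We also handle CSR with no constructive targets in the same way. The common opinion, the characterization in Lemma 1, and the joint optimality argument are our contribution.

For the consent rule, enumerating sets of at most $s$ agents is taken from [1]. The searches in [1, 2] have about $\ell+t$ branches per step. We use the textbook $t$-way branching for hitting sets of size $t$ (see [3]). All comparisons with [1] refer to its arXiv version of May 2021.

### 1.3 Organization

Section 2 contains the definitions and the only external result that we use. Section 3 treats the iterative rules, Section 4 treats the consent rule, and Section 5 concludes.

## 2 Preliminaries

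### 2.1 Group Identification

Let $A$ be a set of $n$ agents. A *profile* states for each ordered pair $(a,b)$, with $a=b$ allowed, whether $a$ *qualifies* or *disqualifies* $b$. Its *qualification graph* has an arc $(a,b)$ whenever $a$ qualifies $b$. A rule maps the profile to its *outcome*, the set of *socially qualified* agents.

Under the two *iterative rules*, the outcome consists of the *seeds* and all agents reachable from them. Under LSR, the seeds are the agents who qualify themselves. Under CSR, they are the agents whom all $n$ agents qualify.

The *consent rule* has positive integer parameters $s$ and $t$ with $s+t\le n+2$. An agent who qualifies itself is in the outcome exactly if at least $s$ agents qualify it. An agent who disqualifies itself is outside the outcome exactly if at least $t$ agents disqualify it.

### 2.2 Bribery Variants and Costs

An instance of *constructive+destructive priced agent bribery* consists of a profile, sets $A^+,A^-\subseteq A$, positive integer prices $\rho(a)$, and a budget $\ell$. A *bribery of* $B\subseteq A$ may change the arcs leaving the agents of $B$ arbitrarily, and it costs $\rho(B)=\sum_{a\in B}\rho(a)$. It is *successful* if the new outcome contains $A^+$ and is disjoint from $A^-$. The task is to find a successful bribery of cost at most $\ell$, if there is one.

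We assume $A^+\cap A^-=\emptyset$, since otherwise no bribery succeeds. The *constructive*, *destructive*, and *exact* variants are the cases $A^-=\emptyset$, $A^+=\emptyset$, and $A^+\cup A^-=A$, respectively.

### 2.3 Graph Algorithms

A walk may consist of a single vertex. A set *hits* a walk or another set if they share a vertex, and *misses* it otherwise. Arithmetic operations on prices take unit time.

**Fact 1** ([10]). *Given a directed graph with at most $n$ vertices, nonnegative vertex weights, and vertex sets $Y$ and $Z$, a minimum-weight vertex set hitting all walks from $Y$ to $Z$ can be found in $O(n^3)$ time.*

This is one maximum flow computation. Split each vertex into an entry and an exit, joined by an arc whose capacity is the weight of the vertex. Give infinite capacity to the original arcs, which now run from exits to entries. Do the same for new arcs from a source to the entries of $Y$ and from the exits of $Z$ to a sink. A minimum cut gives the required set.

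## 3 Iterative Rules

The following notation always refers to the *input* profile. Let $G$ be its qualification graph, $L$ the set of agents who qualify themselves, and $Q^-(r)$ the set of agents who disqualify $r$. Let $R(X)$ be the set of agents reachable from $X$ in $G$, including $X$.

A *leak* is a walk in $G-A^-$ whose last agent qualifies someone in $A^-$. Given $B\subseteq A$, an agent $a$ is *safe* if $a\notin A^-$ and $B$ hits every leak starting at $a$. In particular, all agents in $B\setminus A^-$ are safe. The only bribery we need is this one:

> *Every agent in $B$ qualifies exactly the safe agents.*

To say when it works, we use *scenarios* $(X,F,W)$. LSR has one scenario, and CSR has one for each $r\in A\setminus A^-$:

| | $X$ | $F$ | $W$ |
|---|---|---|---|
| LSR | $L\setminus A^-$ | $L\cap A^-$ | $A\setminus A^-$ |
| CSR | $\{r\}$ | $Q^-(r)$ | $R(\{r\})$ |

Informally, $X$ contains the intended seeds and $F$ the agents we are forced to bribe. Bribing an agent of $W$ lets us bring new agents into the outcome.

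**Lemma 1.** *Consider LSR, or CSR with $A^+\neq\emptyset$. There is a successful bribery of $B$ if and only if, for some scenario,*

1. *$F\subseteq B$,*
2. *all agents in $A^+\cup X$ are safe, and*
3. *$B$ hits $W$ or $A^+\subseteq R(X)$.*

*In this case, the bribery displayed above is successful.*

*Proof.* In both directions, $O$ denotes the outcome after the bribery, and "seed" means a seed after the bribery.

$(\Rightarrow)$ A leak that $B$ misses survives the bribery, together with its arc into $A^-$. Hence all agents in $O\supseteq A^+$ are safe.

**LSR:** Each agent of $L$ lies in $B$ or in $O$, which gives (1) and (2). If $B$ misses $W=A\setminus A^-$, then the seeds are exactly $X$ and nobody in $O$ is bribed. So $O=R(X)$, which gives (3).

**CSR:** As $O\neq\emptyset$, there is a seed $r$, and its scenario satisfies (1) and (2). Since $r$ qualifies every seed, $O$ is the set reachable from $r$ after the bribery. If $B$ misses $W=R(X)$, then this set is still $R(X)$, which gives (3).

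$(\Leftarrow)$ Let every agent in $B$ qualify exactly the safe agents. Then safe agents qualify only safe agents. Indeed, suppose that an unbribed $a\notin A^-$ qualifies an unsafe $b$. Then $B$ misses a leak starting at $a$: it is $a$ alone if $b\in A^-$, and otherwise $a$ followed by a missed leak starting at $b$.

All seeds are safe. Under CSR, they are qualified by the safe agent $r$. Under LSR, a bribed seed qualifies itself and qualifies only safe agents, while an unbribed seed lies in $L\setminus F=X$. So $O$ contains only safe agents and misses $A^-$.

It remains to show $A^+\subseteq O$. If $O$ contains a bribed agent, this follows from (2), so suppose that it contains none. By (1) and (2), the agents of $X$ are seeds, and hence $R(X)\subseteq O$. Moreover, $B$ misses $W$: under CSR because $W=R(X)\subseteq O$, and under LSR because a bribed agent in $W$ would be safe and thus a seed. Now (3) yields $A^+\subseteq R(X)\subseteq O$. ∎

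Conditions (1) and (2) describe a separator. Condition (3) either comes for free or can be paid for independently.

**Theorem 1.** *Constructive+destructive priced agent bribery can be solved in $O(n^3)$ time for LSR and in $O(n^4)$ time for CSR.*

*Proof.* For CSR with $A^+=\emptyset$, either no bribery is needed, or we let a cheapest agent disqualify everyone, which leaves no seed. In all other cases, by Lemma 1, it suffices to find for each scenario a cheapest set satisfying (1)–(3).

Fix a scenario, and call a leak *relevant* if it starts in $A^+\cup X$. Condition (2) says that all relevant leaks are hit. So we obtain a cheapest set $C$ satisfying (1) and (2) by applying Fact 1 to $G-A^-$, with the prices in $F$ set to zero, and adding $F$ to the result. If $C$ satisfies (3), we are done with this scenario.

Otherwise, $A^+\not\subseteq R(X)$ and $C$ misses $W$. Thus no relevant leak lies entirely in $W$. It follows that *no relevant leak meets $W$ at all*. For LSR, this is because every leak lies in $W$. For CSR, a leak meeting $W$ would give a walk from $r$ to $A^-$, whose part before the first visit to $A^-$ is a relevant leak inside $W$.

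Now let $B$ satisfy (1)–(3). Then $B$ hits $W$. Also, $B\setminus W$ still satisfies (1) and (2), since $W$ misses $F\subseteq C$ and all relevant leaks. Therefore
$$\rho(B)=\rho(B\setminus W)+\rho(B\cap W)\ \ge\ \rho(C)+\min_{w\in W}\rho(w).$$
Adding a cheapest agent of $W$ to $C$ satisfies (1)–(3) and attains this bound. Such an agent exists because $W$ contains $r$ under CSR and $A^+\neq\emptyset$ under LSR.

Each scenario takes $O(n^3)$ time. There is one scenario for LSR and there are at most $n$ for CSR. We compare the price of the cheapest set found with $\ell$. The safe agents for this set, and thus the bribery, are found by one backward search from $A^-$ through unbribed agents. ∎

**Corollary 1.** *The same bounds hold for constructive, destructive, and exact priced agent bribery.*

*Remark 1.* For CSR with $A^+\ne\emptyset$, the procedure in [1] separates *all* unanimously qualified agents from $A^-$. This can cost more than necessary. In our opening example, let $A^+=\{\text{Pia}\}$ and $A^-=\{\text{Max}\}$, and give Pia price $1$ and the others price $2$. That procedure bribes Xaver at cost $2$. Our scenario $r=\text{Pia}$ finds the optimum of cost $1$, in which Pia qualifies only herself. The statement of [1, Theorem 1] is unaffected, as the proof above shows.

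## 4 Consent Rule

For constructive bribery under the consent rule, the common opinion is to qualify everyone. Once $s$ agents are bribed, an agent can only be kept out by $t$ agents who disqualify it, itself among them. Any solution has to hit this set.

**Theorem 2.** *For every constant $s$, constructive priced agent bribery for the consent rule can be solved in $O((t+1)^\ell n^{s+2})$ time. In particular, it is fixed-parameter tractable with respect to $\ell+t$.*

*Proof.* An additional qualification never removes an agent from the outcome. This is clear if it comes from another agent. If a socially qualified agent starts to qualify itself, then it has at least $(n-t+1)+1\ge s$ qualifications. So we may let all bribed agents qualify everyone. Call $B$ a *solution* if this bribery of $B$ is successful.

Start the following search from every set $B$ of at most $s$ agents, never visiting a set of price above $\ell$. If $B$ is a solution, output it. Otherwise, consider the profile after bribing $B$. Pick an agent $a\in A^+$ who is outside the outcome and disqualifies itself, and abandon the branch if there is none. Choose a set $T$ of exactly $t$ agents who disqualify $a$, with $a\in T$, and continue with $B\cup\{b\}$ for each $b\in T$. Note that $T$ misses $B$.

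Suppose that a solution $B^*$ of price at most $\ell$ exists, but the search outputs nothing. Then $|B^*|>s$, and the search visits the $s$-element subsets of $B^*$. Let $B$ be a largest visited subset of $B^*$. After bribing $B$, some agent of $A^+$ is outside the outcome. It has at least $|B|\ge s$ qualifications, so it disqualifies itself. The search therefore picks some $a$ and $T$. The set $B^*$ hits $T$, as otherwise $a$ would stay outside the outcome after bribing $B^*$. Hence a larger subset of $B^*$ is visited, a contradiction.

There are $O(n^s)$ starting sets. Since prices are positive integers, each search tree has at most $1+t+\dots+t^\ell\le(t+1)^\ell$ nodes. Each node takes $O(n^2)$ time. ∎

## 5 Conclusion

Fixing the opinion of the bribed agents in advance turns both problems into hitting problems. For the iterative rules, what remains is one minimum separator per scenario and at most one further agent.

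The separator computation is inherent in the problem. Under LSR with $A^+=\emptyset$, $A^-=\{\tau\}$, and a single self-qualifying agent $\sigma\neq\tau$, Lemma 1 shows that a set $B\subseteq A\setminus\{\sigma,\tau\}$ can be bribed successfully exactly if it separates $\sigma$ from $\tau$. We leave open whether the scenarios for CSR can share enough work to reach $O(n^3)$ time.
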